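\documentclass[a4paper,reqno,10pt,oneside]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[cm,headings]{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\|#1\right\|}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\al{\alpha}
\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{On the weak form of Peano's theorem in arbitrary Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every infinite-dimensional Banach space $X$ carries a continuous vector field $f$ for which the equation $x'=f(x)$ has no solution on any interval.
In fact, every continuous vector field on an open subset of $X$ is a uniform limit of such fields.
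If $X$ is superreflexive, then there is also a H\"older continuous field without solutions.
\end{abstract}
\maketitle

The starting point of this note is the basic existence theorem for ordinary differential equations.
\begin{theorem}[Peano]\label{t:peano}
If $X$ is a finite-dimensional Banach space and $f\colon\R\times X\to X$ is continuous, then for each $(t_0,x_0)\in\R\times X$ the problem
\begin{equation}\label{e:cauchy}
x'=f(t,x),\qquad x(t_0)=x_0
\end{equation}
can be solved in a neighbourhood of $t_0$.
\end{theorem}

The restriction on the dimension cannot be dropped.
This was shown by Dieudonn\'e \cite{D} for $c_0$, by Yorke \cite{Y} for the Hilbert space, by Cellina \cite{C} for all non-reflexive spaces,
and by Godunov \cite{G2} for all infinite-dimensional Banach spaces.
For a fixed initial condition, the right-hand sides for which \eqref{e:cauchy} is unsolvable form a meagre set (Lasota and Yorke \cite{LY}),
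which is nevertheless dense (see Pianigiani \cite{Pia} and Slyusarchuk \cite{Sl}).

\smallskip
All these results concern one initial condition at a time.
They leave open whether the following consequence of Theorem~\ref{t:peano} survives in infinite dimensions.
\begin{theorem}[weak form of Peano's theorem]\label{t:weak}
If $X$ is a finite-dimensional Banach space and $f\colon\R\times X\to X$ is continuous,
then \eqref{e:cauchy} is locally solvable for at least one pair $(t_0,x_0)$.
\end{theorem}

Godunov \cite{G1} disproved this statement in the Hilbert space.
Shkarin \cite{S} disproved it in all spaces having a complemented subspace with an unconditional basis.
In those spaces he obtained examples with any modulus of continuity violating Osgood's condition, and in particular $\al$-H\"older autonomous examples for each $\al<1$.
The largest class of spaces treated so far is, to our knowledge, that of H\'ajek and Johanis \cite{HJ},
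who found a continuous autonomous equation without solutions in each space with an infinite-dimensional separable quotient (see also \cite{BRM} and the survey \cite{HV}).
A positive solution of the separable quotient problem would thus have settled the matter.
However, according to the recent preprint \cite{O} (see \cite{A} for an exposition), under the continuum hypothesis there is an infinite-dimensional Banach space with no such quotient.

\smallskip
We show in Theorem~\ref{t:main}, with no additional set-theoretic axioms, that Theorem~\ref{t:weak} fails in \emph{every} infinite-dimensional Banach space, already for autonomous equations.
Moreover, the counterexamples are dense: an arbitrarily small continuous perturbation of any continuous equation destroys all of its solutions at once.
The size of the perturbation may be controlled by any positive continuous function, and the solutions lying in a prescribed closed set may be spared.
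We also obtain H\"older examples without any unconditionality, in spaces with a basis satisfying a lower $q$-estimate (Theorem~\ref{t:holder})
and in all infinite-dimensional superreflexive spaces (Theorem~\ref{t:super}).
This covers the hereditarily indecomposable spaces of Gowers and Maurey \cite{GM} and of Ferenczi \cite{F}, to which \cite{S} does not apply.
We do not know whether a H\"older, or even a uniformly continuous, example exists in every infinite-dimensional space.

\smallskip
Several of our tools are borrowed.
Fields built from a bounded mapping evaluated at $x/t^2$ appear already in \cite{C}.
The truncation of a vector to its tail, and the use of two different centres on the two sides of a singular time, come from \cite{S} and \cite{HJ}.
Inserting a singularity at each rational time, after cancelling the tail of the field built so far, is the method of \cite{HJ}.
That paper also uses the Bartle--Graves theorem, in order to lift an equation from a quotient.
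We use it instead to extend an equation from a subspace, and this is what removes the hypothesis on $X$.
The density and the H\"older estimates rest on a stable form of the non-existence argument (Lemma~\ref{l:cone}).

\bigskip
All spaces are real.
A solution is a differentiable mapping on a non-empty open interval that satisfies the equation at each point.
Our right-hand sides are continuous, so solutions are of class $C^1$.
A continuous mapping $f$ is called \emph{nowhere solvable} if the equation $x'=f(x)$, respectively $x'=f(t,x)$, has no solution.
Partitions of unity are always continuous and locally finite.

Our first two lemmata serve to reduce the problem to a separable subspace.
The first of them provides a non-linear substitute for a projection.
\begin{lemma}\label{l:proj}
Let $Y$ be a closed subspace of a Banach space $X$ and let $Z$ be a subspace of $X$ with $Y\subset Z$ and $\dim Z/Y<\infty$.
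There are a bounded linear projection $L$ of $Z$ onto $Y$ and a continuous mapping $P\colon X\to Y$ with the following property:
if $x$ is a $C^1$ curve in $X$ whose derivative takes values in $Z$, then $P\circ x$ is of class $C^1$ and $(P\circ x)'=Lx'$.
\end{lemma}
\begin{proof}
The space $Z$ is closed and $Y$ is of finite codimension in it, so $L$ exists.
By the Bartle--Graves theorem \cite{BG}, the quotient mapping $Q\colon X\to X/Z$ has a continuous right inverse $S$.
Put $P(x)=L\bigl(x-S(Qx)\bigr)$. Then $P(x+z)=P(x)+Lz$ for $x\in X$ and $z\in Z$.
For a curve $x$ as in the statement $Q\circ x$ is constant, and so $P(x(t))=P(x(t_0))+L\bigl(x(t)-x(t_0)\bigr)$ for all $t$, $t_0$ in its domain.
\end{proof}

Taking $Z=Y$ we see that if $g\colon Y\to Y$ is nowhere solvable, then so is $g\circ P\colon X\to X$.
Together with the separable case of \cite{HJ}, this already gives one nowhere solvable field on each infinite-dimensional Banach space.
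The proof of the approximation theorem below does not rely on the results of \cite{HJ}.

The second lemma puts a given field into general position. Here $\dens$ stands for the density character.
\begin{lemma}\label{l:approx}
Let $Y$ be a closed separable subspace of infinite codimension in a Banach space $X$, and let $U$ be a metric space with $\dens U\le\dens X$.
Let $f\colon U\to X$ and $\ve\colon U\to(0,\infty)$ be continuous.
Then there is a continuous $g\colon U\to X\setminus Y$ such that $\norm{g(x)-f(x)}\le\ve(x)$ on $U$
and each point of $U$ has a neighbourhood which $g$ maps into a finite-dimensional subspace.
\end{lemma}
\begin{proof}
Assume $U\ne\emptyset$ and let $\kappa=\dens X$.
Every open cover of $U$ has a subcover of cardinality at most $\kappa$.
Hence there are points $x_i\in U$ and open sets $W_i$ covering $U$, indexed by the ordinals $i<\kappa$, such that
\[\norm{f(x)-f(x_i)}<\ve(x_i)/4\quad\text{and}\quad\ve(x)>\ve(x_i)/2\quad\text{for $x\in W_i$.}\]
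Choose recursively vectors $v_i\notin\spn\bigl(Y\cup\{v_j;\;j<i\}\bigr)$ with $\norm{v_i-f(x_i)}<\ve(x_i)/4$.
This is possible because the span in question is a proper subspace, and so has empty interior.
Indeed, if $\kappa$ is countable, then it is a finite-dimensional extension of $Y$, and otherwise its density character is less than $\kappa$.

Let $\{\theta_i\}_{i<\kappa}$ be a partition of unity on $U$ with $\theta_i=0$ outside $W_i$, and put $g=\sum_i\theta_iv_i$.
The vectors $v_i$ are linearly independent modulo $Y$, so $g$ has no value in $Y$.
The estimate holds since $\norm{v_i-f(x)}<\ve(x)$ on $W_i$, and the last assertion follows from local finiteness.
\end{proof}

We now describe the obstruction to solvability.
Let $Y$ be a separable infinite-dimensional Banach space.
Fix finite-dimensional subspaces $\{0\}=E_0\subset E_1\subset\dotsb$ whose union $E$ is dense in $Y$, and put $d_n(y)=\dist(y,E_n)$.
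The seminorms $d_n$ are $1$-Lipschitz and decrease to zero pointwise, hence uniformly on compact sets.
By Baire's theorem we may fix $a\in Y\setminus E$. We write
\[a_t=a\quad\text{for $t<0$,}\qquad a_t=0\quad\text{for $t\ge0$.}\]
A continuous mapping $\Phi\colon Y\to Y$ will be called a \emph{truncation} if
\begin{enumerate}[(T1)]
\item $\norm{\Phi(y)}\le2$ for all $y\in Y$,
\item $y-\Phi(y)\in E_n$ whenever $d_n(y)\le1$.
\end{enumerate}
Given a truncation, we put $\Phi_\rho(y)=\rho\Phi(y/\rho)$ for $\rho>0$ and $\Phi_0=0$.
Then $\norm{\Phi_\rho(y)}\le2\rho$, so $(\rho,y)\mapsto\Phi_\rho(y)$ is continuous on $[0,\infty)\times Y$. Moreover,
\begin{equation}\label{e:tail}
y-\Phi_\rho(y)\in E_n\quad\text{whenever $d_n(y)\le\rho$.}
\end{equation}

\begin{lemma}\label{l:trunc}
A truncation exists for every choice of $Y$ and $\{E_n\}$ as above.
\end{lemma}
\begin{proof}
For $z\in Y$ let $n(z)$ be the least $n\ge0$ with $d_n(z)\le1$, and pick $c_z\in E_{n(z)}$ with $\norm{z-c_z}<2$. The set
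\[W_z=\bigl\{y\in Y;\;\norm{y-c_z}<2\text{ and }d_k(y)>1\text{ for all $k<n(z)$}\bigr\}\]
is an open neighbourhood of $z$.
Take a partition of unity $\{\theta_z\}_{z\in Y}$ with $\theta_z=0$ outside $W_z$ and put $\Phi(y)=\sum_z\theta_z(y)(y-c_z)$.
Then (T1) holds.
If $d_n(y)\le1$ and $\theta_z(y)>0$, then $n\ge n(z)$ and so $c_z\in E_n$. This gives (T2).
\end{proof}

The next lemma is the source of non-existence in all our examples.
It tolerates arbitrary errors in finitely many directions, and errors almost as large as the coefficient $\lambda$ in the remaining ones.
\begin{lemma}\label{l:cone}
Let $\Phi$ be a truncation, $p\ge1$, $\de>0$, $m\in\N$, and $\lambda\colon[-\de,\de]\to[0,\infty)$.
Then no $C^1$ curve $y\colon[-\de,\de]\to Y$ satisfies
\begin{equation}\label{e:cone}
d_m\left(y'(t)-\sgn(t)\lambda(t)\Phi\left(\frac{y(t)-a_t}{\abs t^p}\right)\right)<\lambda(t)-p\abs t^{p-1}\quad\text{for all $0<\abs t\le\de$.}
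\end{equation}
\end{lemma}
\begin{proof}
Assume that $y$ is such a curve, and choose $n\ge m$ with $d_n(y(\de))<\de^p$.
We claim that $d_n(y(t))<t^p$ for all $t\in(0,\de]$.
If not, there is a largest $s\in(0,\de)$ at which this inequality fails, and $d_n(y(s))=s^p$ by continuity.
By (T2), the vectors $\Phi(y(s)/s^p)$ and $y(s)/s^p$ agree modulo $E_n$.
As $d_n\le d_m$, it follows from \eqref{e:cone} that the vector $w=y'(s)-\lambda(s)y(s)/s^p$ satisfies
\[\lambda(s)-d_n(w)>ps^{p-1}.\]
For $\tau\to0+$ we have $y(s+\tau)=\bigl(1+\tau\lambda(s)/s^p\bigr)y(s)+\tau w+o(\tau)$, and therefore
\[d_n(y(s+\tau))\ge s^p+\tau\bigl(\lambda(s)-d_n(w)\bigr)+o(\tau).\]
For small $\tau>0$ the right-hand side exceeds $(s+\tau)^p=s^p+\tau ps^{p-1}+o(\tau)$, contrary to the choice of $s$.
This proves the claim. Letting $t\to0+$ we get $y(0)\in E_n\subset E$.

We have used \eqref{e:cone} only for $t>0$.
The curve $t\mapsto y(-t)-a$ also satisfies \eqref{e:cone} for $t>0$, with $\lambda(-t)$ in place of $\lambda(t)$.
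Hence $y(0)-a\in E$ as well, which is impossible since $a\notin E$.
\end{proof}

Now we can treat a field that is transversal to a family of parallel hyperplanes.
\begin{lemma}\label{l:local}
Let $Y$ be a closed separable infinite-dimensional subspace of a Banach space $X$, let $Z\supset Y$ be a subspace of $X$ with $\dim Z/Y<\infty$, and let $\psi\in X^*$ vanish on $Y$.
Let $V\subset X$ be open, and let $g\colon V\to Z$ and $\ve\colon V\to(0,\infty)$ be continuous, with $\psi\circ g>0$.
Then there is a continuous $u\colon V\to Y$ such that $\norm{u(x)}\le\ve(x)$ on $V$ and $g+u$ is nowhere solvable.
\end{lemma}
\begin{proof}
Multiplying a field $F$ by a positive continuous function $\gamma$ preserves nowhere solvability.
Indeed, if $x'=\gamma(x)F(x)$ and $\tau$ is a primitive of $\gamma\circ x$, then $x\circ\tau^{-1}$ is a solution for $F$.
So we may divide $g$ and $\ve$ by $\psi\circ g$ and assume that $\psi\circ g=1$.

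Take $L$ and $P$ from Lemma~\ref{l:proj} and a truncation $\Phi$ on $Y$ from Lemma~\ref{l:trunc}.
Define $H\colon\R\times Y\to Y$ by $H(0,y)=0$ and
\[H(t,y)=\sgn(t)\min\bigl\{1,\sqrt{\abs t}\bigr\}\,\Phi\left(\frac{y-a_t}{t^2}\right)\quad\text{for $t\ne0$.}\]
By (T1), $H$ is continuous and bounded by $2$.
Enumerate $\Q$ without repetitions as $\{r_n\}_{n\in\N}$ and put
\[\rho_n(x)=2^{-n-2}\min\bigl\{1,\ve(x),\abs{\psi(x)-r_1},\dotsc,\abs{\psi(x)-r_{n-1}}\bigr\}\quad\text{for $x\in V$.}\]
Starting from $g_0=g$, define continuous mappings $g_n\colon V\to Z$ by
\[g_n(x)=g_{n-1}(x)-\Phi_{\rho_n(x)}\bigl(Lg_{n-1}(x)\bigr)+\rho_n(x)H\bigl(\psi(x)-r_n,P(x)\bigr).\]
The vector $g_n(x)-g_{n-1}(x)$ lies in $Y$ and has norm at most $4\rho_n(x)$.
Thus $u=\sum_{n=1}^\infty(g_n-g_{n-1})$ is a continuous mapping into $Y$ with $\norm{u(x)}\le\ve(x)$.
The remainders $u_n=g+u-g_n$ also map into $Y$, and
\begin{equation}\label{e:rem}
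\norm{u_n(x)}\le\sum_{k>n}4\rho_k(x)\le\abs{\psi(x)-r_n}.
\end{equation}

Suppose that $x$ solves $x'=g(x)+u(x)$.
Then $(\psi\circ x)'=1$, so $\psi\circ x$ attains some value $r_n$.
After a shift of time, $x$ is defined on an interval $[-\de,\de]$ and $\psi(x(t))=r_n+t$ there.
We take $\de\in(0,1]$ so small that $[r_n-\de,r_n+\de]$ contains none of $r_1,\dotsc,r_{n-1}$.
By compactness there are first $c>0$ and then $m\in\N$ such that
\[d_m\bigl(Lg_{n-1}(x(t))\bigr)\le c\le\rho_n(x(t))\quad\text{for $\abs t\le\de$.}\]
Put $y=P\circ x$. Since $L$ is the identity on $Y$, Lemma~\ref{l:proj} gives
\[y'(t)=\Bigl[Lg_{n-1}(x(t))-\Phi_{\rho_n(x(t))}\bigl(Lg_{n-1}(x(t))\bigr)\Bigr]+\rho_n(x(t))H(t,y(t))+u_n(x(t)).\]
The bracket belongs to $E_m$ by \eqref{e:tail}, and the last term has norm at most $\abs t$ by \eqref{e:rem}.
So for $p=2$ and $\lambda(t)=\rho_n(x(t))\sqrt{\abs t}$, the left-hand side of \eqref{e:cone} is at most $\abs t$.
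The right-hand side is at least $c\sqrt{\abs t}-2\abs t$, which is greater than $\abs t$ when $0<\abs t<c^2/9$.
After decreasing $\de$ we have a contradiction with Lemma~\ref{l:cone}.
\end{proof}

The hypotheses of Lemma~\ref{l:local} are not affected by adding a continuous $Y$-valued mapping to $g$.
We can therefore apply the lemma repeatedly on overlapping sets.
\begin{theorem}\label{t:perturb}
Let $Y$ be a closed separable infinite-dimensional subspace of a Banach space $X$, let $U\subset X$ be open, and let $g\colon U\to X\setminus Y$ be continuous.
Suppose that each point of $U$ has a neighbourhood which $g$ maps into the sum of $Y$ and a finite-dimensional subspace.
Then for every continuous $\ve\colon U\to(0,\infty)$ there is a continuous $u\colon U\to Y$ such that $\norm{u(x)}\le\ve(x)$ on $U$ and $g+u$ is nowhere solvable.
\end{theorem}
\begin{proof}
By the Hahn--Banach theorem, for each $x\in U$ some functional vanishing on $Y$ is positive at $g(x)$, and hence at the values of $g$ near $x$.
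So there is a partition of unity $\{\theta_i\}_{i\in J}$ on $U$ such that on each of the sets $V_i=\{x\in U;\;\theta_i(x)>0\}$
the mapping $g$ satisfies the hypotheses of Lemma~\ref{l:local}, with some $Z_i$ and $\psi_i$.

Well-order $J$. We construct recursively continuous mappings $u_i\colon U\to Y$ such that $\norm{u_i(x)}\le\theta_i(x)\ve(x)$ on $U$ and
\begin{equation}\label{e:step}
\text{the restriction of $g+\textstyle\sum_{j\le i}u_j$ to $V_i$ is nowhere solvable.}
\end{equation}
Suppose that $u_j$ are given for $j<i$. The sum $\sum_{j<i}u_j$ is locally finite, so it is a continuous mapping into $Y$.
Apply Lemma~\ref{l:local} on $V_i$ to $g+\sum_{j<i}u_j$ and the function $\theta_i\ve$, and extend the resulting mapping $u_i$ by zero.
The extension is continuous on $U$ because its norm is dominated by $\theta_i\ve$.

Put $u=\sum_{i\in J}u_i$. It is continuous and $\norm{u(x)}\le\ve(x)$.
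Suppose that $x$ solves $x'=g(x)+u(x)$.
After shortening its domain we may assume that $x$ meets only finitely many of the sets $V_i$.
Let $i$ be the largest of the corresponding indices.
Then $u_j\circ x=0$ for all $j>i$, and the restriction of $x$ to an open interval contained in $x^{-1}(V_i)$ contradicts \eqref{e:step}.
\end{proof}

Combining this with Lemma~\ref{l:approx} we obtain our main result.
\begin{theorem}\label{t:main}
Let $X$ be an infinite-dimensional Banach space and let $U$ be an open subset of $X$ or of $\R\times X$.
Let $f\colon U\to X$ and $\ve\colon U\to(0,\infty)$ be continuous.
Then there is a continuous nowhere solvable $h\colon U\to X$ with $\norm{h-f}\le\ve$ at each point of $U$.

In particular, there is a bounded continuous $h\colon X\to X$ such that the equation $x'=h(x)$ has no solution on any interval.
\end{theorem}
\begin{proof}
Take a basic sequence in $X$ and let $Y$ be the closed span of its terms with even indices.
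Then $Y$ is separable and has infinite dimension and infinite codimension.
Let $g$ be given by Lemma~\ref{l:approx} for $f$ and $\ve/2$.

If $U\subset X$, apply Theorem~\ref{t:perturb} to $g$ and $\ve/2$, and put $h=g+u$.
If $U\subset\R\times X$, apply it in the space $\R\oplus_1X$ to the subspace $\{0\}\times Y$, the field $(1,g)$, and $\ve/2$.
We get a nowhere solvable field $(1,g+u)$ and again put $h=g+u$.
If $x$ solved $x'=h(t,x)$, then $t\mapsto(t,x(t))$ would be a solution for $(1,g+u)$.
The last assertion is the case $U=X$, $f=0$, $\ve=1$.
\end{proof}

If $K$ is a non-empty relatively closed subset of $U$, we may apply the theorem on $U\setminus K$ with the function $\min\{\ve,\dist(\cdot,K)\}$ and put $h=f$ on $K$.
The resulting $h$ is continuous on $U$, and its solutions are exactly those solutions for $f$ whose range (or graph, in the non-autonomous case) lies in $K$.

\bigskip
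We turn to H\"older examples.
Partitions of unity give no control of the modulus of continuity, so we need an explicit truncation.
A Schauder basis $\{e_k;f_k\}_{k\in\N}$ of a Banach space $Y$ satisfies a \emph{lower $q$-estimate}, $1<q<\infty$, if there is $K\ge1$ such that
\[\Bigl(\sum_j\norm{w_j}^q\Bigr)^{1/q}\le K\Bigl\|\sum_jw_j\Bigr\|\]
for every finite sequence of vectors $w_j$ supported on successive finite intervals of $\N$.
Let $R_ny=\sum_{k>n}f_k(y)e_k$ for $n\ge0$.
We pass to the equivalent norm $\sup_{n\ge0}\norm{R_ny}$, which affects only the constant $K$, and so assume that $\norm{R_n}=1$ for all $n$.
Put $E_n=\spn\{e_1,\dotsc,e_n\}$; then $d_n(y)=\norm{R_ny}$.
Let $\vp(s)=\max\{0,\min\{1,2-s\}\}$ and
\[\Phi(y)=\sum_{k=1}^\infty\vp\bigl(d_{k-1}(y)\bigr)f_k(y)e_k.\]
This is the mapping used in \cite{S} and \cite{HJ}, and the fact that it is a truncation is contained in \cite[Lemma~6]{HJ}.
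What we add is a modulus of continuity.

\begin{lemma}\label{l:holder}
If the basis satisfies a lower $q$-estimate, then $\Phi$ is a truncation and there is $C>0$ such that
\begin{equation}\label{e:holder}
\norm{\Phi(y)-\Phi(z)}\le C\norm{y-z}^{1/q}\quad\text{and}\quad\norm{\Phi(\mu y)-\Phi(y)}\le C(\mu-1)^{1/q}
\end{equation}
for all $y,z\in Y$ and $\mu\ge1$.
\end{lemma}
\begin{proof}
For an eventually constant real sequence $\gamma=\{\gamma_k\}_{k\in\N}$ put $\gamma_0=0$ and
\begin{equation}\label{e:abel}
M_\gamma y=\sum_{k=1}^\infty\gamma_kf_k(y)e_k=\sum_{k=1}^\infty(\gamma_k-\gamma_{k-1})R_{k-1}y.
\end{equation}
Fix $y$ and let $\al_k=\vp(d_{k-1}(y))$. This sequence is non-negative, non-decreasing, and eventually equal to $1$.
By \eqref{e:abel}, $\norm{M_\al}\le1$, and $\Phi(y)=M_\al y$ is a convex combination of those vectors $R_{k-1}y$ for which $\al_k>0$.
These have norm less than $2$, whence (T1).
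If $d_n(y)\le1$, then $\al_k=1$ for $k>n$, whence (T2).
Continuity will follow from \eqref{e:holder}.

Let $N\ge0$ be the least integer with $d_N(y)\le3$.
By (T1) it suffices to prove the first estimate when $\de=\norm{y-z}\in(0,1]$.
Put $\beta_k=\vp(d_{k-1}(z))$ and $\gamma_k=\al_k-\beta_k$. Then $\abs{\gamma_k}\le\de$ and
\[\norm{\Phi(y)-\Phi(z)}\le\norm{M_\gamma y}+\norm{M_\beta(y-z)}\le\norm{M_\gamma y}+\de.\]
For $k\le N$ we have $d_{k-1}(y)>3$ and $d_{k-1}(z)>2$, so $\gamma_k=0$.
There is also $N'>N$ such that $\gamma_k=0$ for $k>N'$.
Hence $M_\gamma y=M_\gamma w$, where $w=R_Ny-R_{N'}y$ and $\norm w\le6$.

The non-empty sets among
\[I_j=\bigl\{k;\;N<k\le N',\ j\de\le\al_k+\beta_k<(j+1)\de\bigr\},\quad j=0,1,\dotsc,\lfloor2/\de\rfloor,\]
split $\{N+1,\dotsc,N'\}$ into at most $3/\de$ successive intervals. Let $w=\sum_jw_j$ be the corresponding decomposition.
Both $\al$ and $\beta$ are non-decreasing, so the variation of $\gamma$ within $I_j$ is at most that of $\al+\beta$, which is less than $\de$.
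Writing $l=\min I_j$, we get
\[\norm{M_\gamma w_j}=\Bigl\|\gamma_lw_j+\sum_{k\in I_j,\,k>l}(\gamma_k-\gamma_{k-1})R_{k-1}w_j\Bigr\|\le2\de\norm{w_j}.\]
H\"older's inequality and the lower $q$-estimate now yield
\[\norm{M_\gamma w}\le2\de\sum_j\norm{w_j}\le2\de\,(3/\de)^{1-1/q}K\norm w\le36K\de^{1/q},\]
and the first estimate follows.

Comparing coordinates we see that $\Phi(\mu y)=\Phi(\mu R_Ny)$ for every $\mu\ge1$:
the first $N$ coordinates vanish on both sides, and the others depend only on $\mu R_Ny$.
Since $\norm{\mu R_Ny-R_Ny}\le3(\mu-1)$, the second estimate follows from the first one after enlarging $C$.
\end{proof}

The recursion in Lemma~\ref{l:local} composes $\Phi$ with itself arbitrarily many times, and so the H\"older exponent would be lost.
We avoid this by using a building block which has locally finite-dimensional range away from its singular time.
Lemma~\ref{l:cone} ignores such terms, so shifted copies of the block can simply be added.
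\begin{theorem}\label{t:holder}
Let $Y$ be an infinite-dimensional Banach space with a Schauder basis satisfying a lower $q$-estimate, $1<q<\infty$.
Then there is a bounded $\frac1q$-H\"older nowhere solvable mapping $G\colon Y\to Y$.
\end{theorem}
\begin{proof}
We first construct a non-autonomous example.
Let $\Phi$ be as in Lemma~\ref{l:holder} and put $\Psi=\Phi-\Phi_{1/4}$.
The mapping $\Psi$ is bounded by $3$ and satisfies \eqref{e:holder} with a larger $C$. By (T1) and \eqref{e:tail},
\begin{equation}\label{e:Psi}
\norm{\Psi(y)-\Phi(y)}\le\tfrac12\quad\text{for all $y$,}\qquad\Psi(y)\in E_n\quad\text{whenever $d_n(y)\le\tfrac14$.}
\end{equation}
Choose $b\ge1$ so large that $p=b+2$ satisfies $p/q\le b$.
Let $\sigma(t)=\min\{1,\abs t\}$, $h(0,y)=0$, and
\[h(t,y)=\sgn(t)\,\sigma(t)^b\,\Psi\left(\frac{y-a_t}{\sigma(t)^p}\right)\quad\text{for $t\ne0$.}\]

Let us check that the bounded mapping $h$ is $\frac1q$-H\"older on $\R\times Y$.
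For $t\ne0$ the first estimate in \eqref{e:holder} gives
\[\norm{h(t,y)-h(t,z)}\le C\sigma(t)^{b-p/q}\norm{y-z}^{1/q}\le C\norm{y-z}^{1/q}.\]
Next, let $\abs{t-s}\le1$ and, say, $\sigma(s)\le\sigma(t)$.
If $\sigma(t)\le2\abs{t-s}$, then both $h(t,y)$ and $h(s,y)$ have norm at most $6\abs{t-s}$.
Otherwise $s$ and $t$ are non-zero and of the same sign, and $\sigma(s)>\sigma(t)/2$.
Then $\mu=(\sigma(t)/\sigma(s))^p$ satisfies $0\le\mu-1\le p2^p\abs{t-s}/\sigma(t)$, and the second estimate in \eqref{e:holder} gives
\[\norm{h(t,y)-h(s,y)}\le3b\abs{t-s}+C\sigma(t)^b\left(\frac{p2^p\abs{t-s}}{\sigma(t)}\right)^{1/q}\le\bigl(3b+Cp2^p\bigr)\abs{t-s}^{1/q}.\]

Enumerate $\Q$ without repetitions as $\{r_n\}_{n\in\N}$.
The functions $\omega_n(t)=\prod_{k<n}\sigma(t-r_k)^{b+1}$ are Lipschitz and have values in $[0,1]$.
So we can choose $c_n\in(0,2^{-n}]$ such that
\[h_n(t,y)=c_n\omega_n(t)h(t-r_n,y)\]
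is $\frac1q$-H\"older with constant at most $2^{-n}$. Then $g=\sum_{n=1}^\infty h_n$ is bounded and $\frac1q$-H\"older.

Suppose that $\xi$ solves $\xi'=g(t,\xi)$.
Choose $n$ and $\de\in(0,1]$ such that $[r_n-\de,r_n+\de]$ lies in the domain of $\xi$ and contains none of $r_1,\dotsc,r_{n-1}$.
For $\abs t\le\de$ put $y(t)=\xi(r_n+t)$ and $\lambda(t)=c_n\omega_n(r_n+t)\abs t^b$. Then $\lambda(t)\ge c\abs t^b$ for some $c>0$.
Consider the terms of the series $y'(t)=\sum_kh_k(r_n+t,y(t))$.
For $k<n$ the argument of $\Psi$ in the $k$th term is a continuous function of $t\in[-\de,\de]$, and so it stays in a compact set.
By \eqref{e:Psi} there is $m\in\N$ such that all these terms lie in $E_m$ for all $\abs t\le\de$.
For $k>n$ we have $\omega_k(r_n+t)\le\abs t^{b+1}$, so the sum of these terms has norm at most $3\abs t^{b+1}$.
Replacing $\Psi$ by $\Phi$ in the $n$th term changes it by at most $\lambda(t)/2$.
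Consequently the left-hand side of \eqref{e:cone} is at most $\lambda(t)/2+3\abs t^{b+1}$.
This is less than $\lambda(t)-p\abs t^{b+1}$ when $0<\abs t<c/(2p+6)$.
Since $b+1=p-1$, we have a contradiction with Lemma~\ref{l:cone}. Thus $g$ is nowhere solvable.

Finally we pass to an autonomous equation, as in \cite{S} and \cite[Lemma~3]{HJ}.
Carry out the above construction in the hyperplane $Y_1=\ker f_1$, whose basis $\{e_k\}_{k\ge2}$ also satisfies a lower $q$-estimate.
With the resulting $g\colon\R\times Y_1\to Y_1$ put $G(y)=e_1+g\bigl(f_1(y),R_1y\bigr)$.
If $y'=G(y)$, then $(f_1\circ y)'=1$, so $f_1(y(t))=t$ after a shift of time, and $\xi=R_1y$ solves $\xi'=g(t,\xi)$. This is impossible.
\end{proof}

For example, in the Gowers--Maurey space \cite{GM} the norms of the restrictions of a vector $y$ to any $n$ successive intervals add up to at most $\log_2(n+1)\norm y$.
Hence the $n$th largest piece in a block decomposition of $y$ has norm at most $n^{-1}\log_2(n+1)\norm y$, and the basis satisfies a lower $q$-estimate for every $q>1$.
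So this space, which contains no unconditional basic sequence, admits nowhere solvable $\al$-H\"older fields for all $\al\in(0,1)$.
The exponent $\al=1$ is excluded by the Picard--Lindel\"of theorem.

\smallskip
For the last result we need two classical theorems.
By Pisier's theorem \cite{Pis}, a superreflexive space has an equivalent norm for which there are $c>0$ and $r\ge2$ with
\begin{equation}\label{e:pisier}
c\norm{x_1-x_2}^r\le1-\norm{\frac{x_1+x_2}2}\quad\text{whenever $\norm{x_1}\le1$ and $\norm{x_2}\le1$.}
\end{equation}
By the theorem of Gurarii and Gurarii \cite{GG} and James \cite{J}, every Schauder basis of a superreflexive space satisfies a lower $q$-estimate for some $q<\infty$.
(The exponent and the constant in that theorem depend only on the space and on a bound for the basis constant, so they serve for all block sequences at once.)

\begin{theorem}\label{t:super}
Let $X$ be an infinite-dimensional superreflexive Banach space.
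Then there are $\al\in(0,1)$ and a bounded $\al$-H\"older mapping $f\colon X\to X$ such that the equation $x'=f(x)$ has no solution on any interval.
\end{theorem}
\begin{proof}
Assume that the norm of $X$ satisfies \eqref{e:pisier}.
The closed span of a basic sequence in $X^*$ is reflexive, so its dual $Y$ has a Schauder basis, and $Y$ is a quotient of $X^{**}=X$.
Let $Q\colon X\to Y$ be the quotient mapping.
Since $Y$ is superreflexive, Theorem~\ref{t:holder} provides a bounded $\frac1q$-H\"older nowhere solvable $G\colon Y\to Y$ for some $q\in(1,\infty)$.

By reflexivity, for each $y\in Y$ there is $S(y)\in X$ with $QS(y)=y$ and $\norm{S(y)}=\norm y$, where $Y$ carries the quotient norm.
Let $y\ne z$ and $M=\max\{\norm y,\norm z\}$.
Then $\norm{S(y)+S(z)}\ge\norm{y+z}\ge2M-\norm{y-z}$, and \eqref{e:pisier} applied to $S(y)/M$ and $S(z)/M$ gives
\[\norm{S(y)-S(z)}^r\le\frac{M^{r-1}}{2c}\norm{y-z}.\]
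Thus $S$ is $\frac1r$-H\"older on bounded sets, and $f=S\circ G\circ Q$ is bounded and $\frac1{qr}$-H\"older.
If $x'=f(x)$, then $(Qx)'=G(Qx)$, contrary to the choice of $G$.
\end{proof}

\end{document}
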